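\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ys}{Y^{\mathrm{s}}}
\newcommand{\Yc}{Y^{\mathrm{c}}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
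\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Ta}{Ta}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{The motives of moduli spaces of elliptic surfaces over $\p^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W_N$ be the moduli stack of minimal elliptic surfaces over $\p^1$ with section and fundamental invariant $N\geq 2$. We determine its rational motive, its cohomology ring and its higher Chow ring in every characteristic. Away from characteristics $2$ and $3$, the motive is that of the Grassmannian $\Gr(2,10)$ plus one Tate motive of odd degree. The presentation of the Chow ring due to Canning and Kong remains valid in characteristics $2$ and $3$ with exactly three exceptions, and in those the ring is not Gorenstein. In all other cases it satisfies hard Lefschetz and the Hodge--Riemann relations. Away from characteristics $2$ and $3$, we also construct complete subvarieties of the largest possible dimension, $16$, for every $N\geq 2$.
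\end{abstract}
\maketitle

\section{Introduction}
Faber's conjectures \cite{Faber} compare the tautological ring of $\mathcal{M}_g$ with the cohomology of a smooth projective variety of dimension $g-2$. Canning and Kong \cite{CK} found a sequence of moduli spaces whose entire Chow rings admit such a comparison. Let $\W_N$ be the stack of Weierstrass models of minimal elliptic surfaces over $\p^1$ with section and fundamental invariant $N\geq 2$, over a field $k$ of characteristic $p\geq 0$. For $p\neq 2,3$, it has a quasi-projective coarse space $E_N$ of dimension $10N-2$ \cite{Miranda,PS}. Under this hypothesis on $p$, \cite[Theorem 1.2]{CK} presents the rational Chow ring by two generators and two relations, and shows with the help of a computer that it is Gorenstein with socle in codimension $16$.

Canning, Di Lorenzo and Inchiostro \cite{CDI} later computed the integral Chow ring, again for $p\neq 2,3$. Less is known about cohomology. For $N=2$ and $k=\cc$, the Betti numbers are treated by Kirwan's method in Kong's thesis \cite{Kong}; see \cite{COP} for the related case of K3 surfaces of degree $2$. For general $N$, the available results concern fibrations over a parametrized line. Banerjee, Park and Schmitt \cite{BPSc} computed the cohomology of the open locus with no additive fibers. For the space of all minimal fibrations, Bejleri, Park and Satriano \cite{BPSa} found the class in the Grothendieck ring when $p\neq 2,3$. Point counts that include $p=2,3$ go back to de Jong \cite{dJ}, and the contribution of quasi-elliptic surfaces to them was worked out by Park \cite{Park}.

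In this paper, we compute the rational Voevodsky motive of $\W_N$ for all $N\geq 2$ and all $p$. To state the results, let $R=\qq[a_1,c_2]$, viewed as a subring of $S=\qq[a_1,z]$ by $c_2=-z^2$, where $a_1$ and $z$ have degree $1$. For $w\geq 1$, set
\[
e_w=\prod_{j=0}^{w-1}\bigl(wa_1+(wN-2j)z\bigr)\in S,\qquad f_w=\prod_{j=0}^{wN}\bigl(wa_1+(wN-2j)z\bigr)\in R.
\]
Write $e_4e_6=r_{10}+zr_9$ with $r_9,r_{10}\in R$. Then $I_N=(r_9,r_{10})$ is the ideal of \cite[Proposition 3.4]{CK}. Let
\[
g_m(t)=\frac{(1-t^{m-1})(1-t^m)}{(1-t)(1-t^2)}
\]
be the Poincar\'e polynomial of $A^*(\Gr(2,m))$. We call $(p,N)$ \emph{exceptional} if it is $(2,2)$, $(2,3)$ or $(3,2)$, and we put
\[
\varepsilon(t)=\begin{cases}
t^{10}+t^{11}+2t^{12}+2t^{13}+2t^{14}+t^{15}+t^{16} & \text{if }(p,N)=(2,2),\\
t^{14}+t^{15}+t^{16} & \text{if }(p,N)=(2,3)\text{ or }(3,2),\\
0&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{chow}
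Let $N\geq 2$, and let the characteristic $p$ be arbitrary.
\begin{enumerate}
\item If $(p,N)$ is not exceptional, then $A^*(\W_N)=R/I_N$. In the exceptional cases, $A^*(\W_N)$ is $R/(I_N,f_1f_3)$ for $p=2$ and $R/(I_N,f_2f_4)$ for $p=3$.
\item We have $\sum_i\dim A^i(\W_N)\,t^i=g_{10}(t)-\varepsilon(t)$.
\item The ring $A^*=A^*(\W_N)$ is Gorenstein if and only if $(p,N)$ is not exceptional. In that case it satisfies hard Lefschetz and the Hodge--Riemann relations: for $0\leq i\leq 8$, the map $a_1^{16-2i}:A^i\to A^{16-i}$ is bijective, and $(-1)^ia_1^{16-2i}x^2$ is a positive multiple of $a_1^{16}$ for every nonzero $x\in A^i$ with $a_1^{17-2i}x=0$.
\end{enumerate}
\end{thm}

Our main theorem describes everything that the Chow ring misses. Set $\delta(t)=t^{4N+2}g_6(t)$ if $p=2$, $\delta(t)=t^{6N+2}g_4(t)$ if $p=3$, and $\delta(t)=0$ otherwise.

\begin{thm}\label{main}
Let $N\geq 2$, let $p$ be arbitrary, and write $A^*=A^*(\W_N)$. The kernel $K^*$ of the explicit map \eqref{gysin} is a graded $A^*$-module with
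\[
\sum_i\dim K^i\,t^i=t^{8N+1}+\delta(t)-\varepsilon(t),
\]
and the following hold.
\begin{enumerate}
\item The rational motive of $\W_N$ is
\[
M(\W_N)\cong\bigoplus_i\qq(i)[2i]^{\oplus\dim A^i}\oplus\bigoplus_i\qq(i)[2i-1]^{\oplus\dim K^i}.
\]
\item For $\ell\neq p$, we have
\[
H^{2i}(\W_{N,\bar k},\qq_\ell)\cong A^i\otimes\qq_\ell(-i),\qquad H^{2i-1}(\W_{N,\bar k},\qq_\ell)\cong K^i\otimes\qq_\ell(-i).
\]
The first isomorphism is the cycle class map, the second is $A^*$-linear, and the product of two odd classes is zero. Over $\cc$, the same holds for singular cohomology with its mixed Hodge structure.
\item The higher Chow ring $A^*(\W_N,*)$ is $(A^*\oplus K^*)\otimes A^*(\Spec k,*)$, where $K^*$ is an ideal of square zero in $A^*\oplus K^*$ and $K^i\subset A^i(\W_N,1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{tame}
If $p\neq 2,3$ and $N\geq 2$, then
\[
M(\W_N)\cong M(\Gr(2,10))\oplus\qq(8N+1)[16N+1].
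\]
The even cohomology of $E_N$ is given by its Chow ring, and the odd cohomology is one-dimensional, of degree $16N+1$ and weight $16N+2$.
\end{cor}

In particular, the even cohomology of $E_N$ vanishes above degree $32$, so a complete subvariety has dimension at most $16$. This bound is \cite[Corollary 1.3]{CK}. It is phrased there as an equality, but only the inequality is proved. For $N\geq 3$, the boundary of the GIT compactification of $E_N$ has codimension $9$, so general linear sections give complete subvarieties of dimension only $8$. We show that the bound is attained.

\begin{thm}\label{complete}
Let $k$ be algebraically closed with $p\neq 2,3$, and let $N\geq 2$. A general point of $E_N$ lies on a complete subvariety of dimension $16$.
\end{thm}

We do not determine the largest complete subvarieties for $p=2,3$, and our methods say nothing about torsion.

Section 2 describes, in a way that is uniform in $p$, the Weierstrass equations that do not define minimal elliptic surfaces. Section 3 contains the proof of Theorem \ref{chow}, which needs no computer calculation. Theorem \ref{main} and Corollary \ref{tame} are proved in Section 4, and Theorem \ref{complete} in Section 5.

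\subsection*{Notations and Conventions}
\begin{enumerate}
\item The ground field $k$ is perfect, and $N\geq 2$. Points are geometric points.
\item Chow groups $A^i(X)$ and higher Chow groups $A^i(X,j)$ have rational coefficients. For quotient stacks they are the equivariant groups of \cite{EG}.
\item $\DM(\X)$ is the category of rational motives over $\X$, with its six operations. See \cite{CD} for schemes, and \cite[Section 2]{RS} and \cite[Appendix A]{Khan} for stacks. We write $\tw{n}=(n)[2n]$. The motive of a smooth quotient stack $f:\X\to\Spec k$ is $M(\X)=f_\sharp\qq$, and $\Hom(M(\X),\qq\tw{i}[-j])=A^i(\X,j)$.
\end{enumerate}

\section{Weierstrass Equations and Minimality}
Because $p$ may be $2$ or $3$, we use long Weierstrass equations
\[
y^2+\alpha_1xy+\alpha_3y=x^3+\alpha_2x^2+\alpha_4x+\alpha_6,
\]
with the usual quantities $b_2=\alpha_1^2+4\alpha_2$ and $b_4=2\alpha_4+\alpha_1\alpha_3$ and the discriminant $\Delta$ \cite[III.1]{Silverman}. By a \emph{weighted affine space} we mean an affine space on whose coordinates $\Gm$ acts with positive weights. The equations form a weighted affine space $W$ with weights $1,2,3,4,6$. The substitutions $(x,y)\mapsto(x+h_2,y+h_1x+h_3)$ form a unipotent group $H$ with law
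\begin{equation}\label{law}
hh'=(h_1+h_1',\ h_2+h_2',\ h_3+h_3'+h_1h_2').
\end{equation}
It is a weighted affine space with weights $1,2,3$, and $H\rtimes\Gm$ acts on $W$. We will use the following standard consequence of the graded Nakayama lemma.

\begin{lem}\label{finite}
An equivariant morphism of weighted affine spaces over a noetherian base is finite if the preimage of the zero section is, as a set, the zero section.
\end{lem}

It will pay to treat $W$ and certain spaces of singular cubics at the same time.

\begin{definition}
An \emph{admissible space} is one of the following weighted affine spaces $Y$.
\begin{enumerate}
\item The space $W$.
\item The space $\Ys$ of equations with a marked singular point $(x_0,y_0)$. Such an equation is uniquely of the form
\[
(y-y_0)^2+\beta_1(x-x_0)(y-y_0)=(x-x_0)^3+\beta_2(x-x_0)^2,
\]
so $\Ys$ has coordinates $\beta_1,\beta_2,x_0,y_0$ of weights $1,2,2,3$.
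\item For $p=2,3$ only, the subspace $\Yc\subset W$ given by $\alpha_1=\alpha_3=0$ if $p=2$, and by $b_2=b_4=0$ if $p=3$. It has coordinates $\alpha_2,\alpha_4,\alpha_6$ if $p=2$, and $\alpha_1,\alpha_3,\alpha_6$ if $p=3$.
\end{enumerate}
We denote the weights of $Y$ by $w_i$ and set $m_Y=\sum w_i-6$.
\end{definition}

Each admissible space has an action of $H\rtimes\Gm$ and an equivariant map $\iota:Y\to W$. This map is injective on points, hence finite by Lemma \ref{finite}.

Let $\O\supset k$ be a discrete valuation ring with uniformizer $\varpi$. Then $\varpi\cdot Y(\O)$ is the set of elements whose coordinate of weight $w_i$ is divisible by $\varpi^{w_i}$ for all $i$. Similarly, we have the subgroup $\varpi\cdot H(\O)\subset H(\O)$. We call $\xi\in Y(\O)$ \emph{nonminimal} if $h\xi\in\varpi\cdot Y(\O)$ for some $h\in H(\O)$. For equations with $\Delta\neq 0$, this is the usual notion \cite[VII.1]{Silverman}.

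\begin{lem}\label{local}
Let $Y$ be admissible.
\begin{enumerate}
\item An element $\xi\in Y(\O)$ is nonminimal if and only if $\iota(\xi)$ is.
\item If $h\in H(\O)$ and both $\xi$ and $h\xi$ lie in $\varpi\cdot Y(\O)$, then $h\in\varpi\cdot H(\O)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply the valuative criterion of properness for $\iota$ to $\varpi^{-1}\cdot(h\xi)$. For (2), note that substituting $h$ into $y^2=x^3$ produces the coefficients
\[
(2h_1,\ 3h_2-h_1^2,\ 2h_3,\ 3h_2^2-2h_1h_3,\ h_2^3-h_3^2).
\]
In every characteristic, these vanish only at the identity of $H$. By Lemma \ref{finite}, the map $H\times Y\to Y\times Y$ sending $(h,\xi)$ to $(\xi,h\xi)$ is finite. Now apply the valuative criterion to $\varpi^{-1}\cdot(h,\xi)$.
\end{proof}

We turn to equations over $\p^1$. Set
\[
Y_N=\bigoplus_iH^0(\p^1,\O(w_iN)),\qquad H_N=\bigoplus_{w=1}^3H^0(\p^1,\O(wN)).
\]
The group $H_N$ acts on $Y_N$, and $G=\SL_2\times\Gm$ acts linearly on both. For an effective divisor $D$, let $Y_N(-D)\subset Y_N$ and $H_N(-D)\subset H_N$ be defined by the vanishing on $wD$ of each coordinate of weight $w$. Let $\Conf_n\subset(\p^1)^n$ be the space of $n$ distinct ordered points, and put
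\[
Z_n=\{(q_1,\dots,q_n,\xi)\in\Conf_n\times Y_N:\ \xi\text{ is nonminimal at every }q_i\}.
\]

\begin{prop}\label{strata}
Let $Y$ be admissible and let $d=\dim Y_N$.
\begin{enumerate}
\item For $1\leq n\leq N$, the set $Z_n$ is closed. There is a $G\times\mathfrak{S}_n$-equivariant finite universal homeomorphism $\widetilde Z_n\to Z_n$ over $\Conf_n$, where $\widetilde Z_n\to\Conf_n$ is a Zariski locally trivial bundle of affine spaces of dimension $d-nm_Y$.
\item If $\xi\in Y_N$ is nonminimal at more than $N$ points, it is nonminimal at all points.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D=q_1+\dots+q_n$. Since $n\leq N$, the restriction maps
\begin{equation}\label{jets}
H^0(\O(wN))\to H^0(\O(wN)|_{wD})
\end{equation}
are surjective. As $D$ varies, $Y_N(-D)$ and $H_N(-D)$ therefore form subbundles of coranks $n\sum w_i$ and $6n$. Locally on $\Conf_n$, choose a graded linear complement $J$ to $H_N(-D)$ in $H_N$. By \eqref{law}, multiplication $J\times H_N(-D)\to H_N$ is an isomorphism of schemes. Hence the family $\widetilde Z_n\to\Conf_n$ of contracted products
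\[
H_N\times^{H_N(-D)}Y_N(-D)
\]
exists. It is locally $J\times Y_N(-D)$, a weighted affine space of dimension $d-nm_Y$.

Let $\mu:\widetilde Z_n\to\Conf_n\times Y_N$ be the map induced by $(h,\xi)\mapsto h\xi$. It is injective on points by Lemma \ref{local}(2), so it is finite by Lemma \ref{finite}. Its image is contained in $Z_n$. Conversely, suppose that for each $i$ there is $\eta_i\in H(\O_{q_i})$ with $\eta_i^{-1}\xi\in\varpi_i\cdot Y(\O_{q_i})$. Using \eqref{jets} to choose first $h_1,h_2$ and then $h_3$, we find $h\in H_N$ such that $h^{-1}\eta_i\in\varpi_i\cdot H(\O_{q_i})$ for all $i$. Then $h^{-1}\xi\in Y_N(-D)$. Thus the image of $\mu$ is $Z_n$, which proves (1).

For (2), let $\xi$ be nonminimal along a reduced divisor $D$ of degree $N$ and at a point $q\notin D$. By (1), we may assume that $\xi\in Y_N(-D)$. The bundle $\O(N)(-D)$ is trivial, so evaluation at $q$ identifies $Y_N(-D)$ with $Y$ and $H_N(-D)$ with $H$. Nonminimality at $q$ implies that $\xi(q)$ is in the $H$-orbit of $0$. Hence $\xi$ is in the $H_N$-orbit of $0$.
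\end{proof}

Let $U(Y)\subset Y_N$ be the locus of elements that are minimal at every point. It is open, as it is the complement of the image of $Z_1$. Let $T_N\subset U(W)$ be the open subset where $\Delta$ is not identically zero. The two loci in the next proposition also appear in the point counts of \cite{dJ,Park}.

\begin{prop}\label{boundary}
For admissible $Y$, the map $U(Y)\to U(W)$ is finite and injective on points. The complement $U(W)\smallsetminus T_N$ is the image of $U(\Ys)$ if $p\neq 2,3$. It is the disjoint union of the images of $U(\Ys)$ and $U(\Yc)$ if $p=2,3$.
\end{prop}
\begin{proof}
The map $Y_N\to W_N$ is injective on points, hence finite, and the preimage of $U(W)$ is $U(Y)$ by Lemma \ref{local}(1). This proves the first claim.

The discriminant vanishes on $\Ys$ and $\Yc$. Conversely, let $\xi\in W_N$ have $\Delta=0$. If the singular point of the generic fiber is rational over the function field of $\p^1$, then $\xi$ comes from $\Ys_N$, because $\Ys\to W$ is finite. A node is always rational, since its singular scheme is \'etale of degree one. A cusp is rational if $p\neq 2,3$, since the short Weierstrass form is then $y^2=x^3$. There remains the case of a cusp with $p=2,3$, where $b_2^2-24b_4=0$. For $p=2$, this gives $\alpha_1=0$, and then $\Delta=\alpha_3^4$. For $p=3$, it gives $b_2=0$, and then $\Delta=b_4^3$. In both cases, $\xi\in\Yc_N$.

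It remains to show that an equation coming from both $\Ys_N$ and $\Yc_N$ is not minimal. After acting by $H_N$, it reads $y^2+\beta_1xy=x^3+\beta_2x^2$. If $p=3$, then $\beta_1^2+4\beta_2=0$, and completing the square gives $y^2=x^3$. If $p=2$, then $\beta_1=0$, and $d\beta_2$ is a well-defined section of $\O(2N)\otimes\Omega_{\p^1}\cong\O(2N-2)$. Since $N\geq 2$, it vanishes at some point $q$. At $q$ we have $\beta_2\equiv c^2\bmod\varpi^2$ for a constant $c$, and the substitution $y\mapsto y+cx$ shows that the equation is nonminimal there.
\end{proof}

An object of $\W_N$ consists of a smooth proper family $\mathcal{P}$ of genus $0$ curves and a flat proper family $\pi:\X\to\mathcal{P}$ of integral curves of arithmetic genus $1$, with a section in the smooth locus. Over each point of the base, we require that $\mathbb{L}=(R^1\pi_*\O_\X)^\vee$ have degree $N$, that the general fiber of $\pi$ be smooth, and that the local equations be minimal. For $p\neq 2,3$, this is the stack of \cite{PS}, which has the same rational Chow ring and cohomology as its coarse space $E_N$.

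\begin{prop}\label{samemotive}
The natural map $[T_N/G]\to\W_N$ induces an isomorphism of motives. In particular, $A^*(\W_N)=A^*_G(T_N)$.
\end{prop}
\begin{proof}
The stack of integral curves of arithmetic genus $1$ with a smooth marked point is $[W/H\rtimes\Gm]$ \cite{Deligne}. Since $H^1(\p^1,\O(wN))=0$ for $w=1,2,3$, every torsor on $\mathcal{P}$ under the twist of $H$ by $\mathbb{L}$ is trivial locally on the base. Therefore
\[
\W_N=[T_N/H_N\rtimes\Aut(\p^1,\O(N))].
\]
The homomorphism $G\to\Aut(\p^1,\O(N))$ is surjective with kernel $\mu_2$. So the pullback of $[T_N/G]\to\W_N$ to the atlas $T_N$ is the projection $T_N\times H_N\times B\mu_2\to T_N$. Here $H_N$ is an affine space. The stack $B\mu_2$ is the complement of the zero section in the line bundle of weight $2$ on $B\Gm$, so the Gysin triangle gives $M(B\mu_2)=\qq$ in every characteristic. The claim follows by smooth descent.
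\end{proof}

\section{Computing the Chow ring in every characteristic}
\subsection{The relations coming from nonminimal equations}
Let $\TT\subset G$ be the diagonal torus and let $q_0\in\p^1$ be a point fixed by $\TT$. We have $A^*(BG)=R$ and $A^*_G(\p^1)=A^*(B\TT)=S$, where $a_1$ comes from $\Gm$, $c_2$ comes from $\SL_2$, and $z$ is the hyperplane class. For $e\in S$, write
\[
e=e^++ze^-\quad(e^\pm\in R),\qquad \bar e=e^+-ze^-,\qquad R_e=R/(e^+,e^-).
\]
The push forward $A^*_G(\p^1)\to A^*(BG)$ is $e\mapsto e^-$.

In a summand $H^0(\O(wN))$ of weight $w$, the $\TT$-eigenvector vanishing to order $j$ at $q_0$ has character $wa_1+(wN-2j)z$. Thus $f_w$ is the Euler class of this summand, and $e_w$ is the Euler class of its quotient by the sections vanishing on $wq_0$. For admissible $Y$, set
\[
e_Y=\frac{\prod_ie_{w_i}}{e_1e_2e_3},\qquad f_Y=\frac{f_1f_2f_3f_4f_6}{\prod_if_{w_i}},\qquad c_Y=\dim W_N-\dim Y_N.
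\]
These take the following values.
\[
\begin{array}{l|c|c|c|c}
Y & m_Y=\deg e_Y & e_Y & c_Y=\deg f_Y & f_Y\\ \hline
W & 10 & e_4e_6 & 0 & 1\\
\Ys & 2 & e_2 & 8N+1 & f_4f_6/f_2\\
\Yc,\ p=2 & 6 & (e_4/e_1)(e_6/e_3) & 4N+2 & f_1f_3\\
\Yc,\ p=3 & 4 & e_6/e_2 & 6N+2 & f_2f_4
\end{array}
\]
Note that $e_w$ divides $e_{w'}$ whenever $w$ divides $w'$. Hence, up to a nonzero constant,
\begin{equation}\label{slopes}
e_Y=\prod_{i=1}^{m_Y}(a_1+s_iz)\qquad\text{with }s_i\in\qq,\quad s_i>N-2\geq 0.
\end{equation}

\begin{prop}\label{relations}
For admissible $Y$, we have $A^*_G(U(Y))=R_{e_Y}$. The push forward from this ring to $A^*_G(U(W))=R/I_N$ is multiplication by $f_Y$.
\end{prop}
\begin{proof}
Let $\mu:V'\to V$ be a finite equivariant morphism, not necessarily linear, between representations of $\TT$ with nonzero weights. Pushing forward the class of the origin gives $c_{\mathrm{top}}(V')\,\mu_*[V']=c_{\mathrm{top}}(V)$, which determines $\mu_*[V']\in S$.

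Apply this to the fiber over $q_0$ of $\widetilde Z_1\to\p^1\times Y_N$. That fiber is the map $J\times Y_N(-q_0)\to Y_N$, where $J$ can be chosen $\TT$-stable, and we obtain the class $e_Y$. Since $\p^1$ is the flag variety of $G$, it follows that $A^*_G(\widetilde Z_1)=S$, and that the push forward to $A^*_G(Y_N)=R$ is $s\mapsto(se_Y)^-$. Its image is the ideal generated by $e_Y^-$ and $(ze_Y)^-=e_Y^+$. As $\widetilde Z_1$ maps properly onto $Y_N\smallsetminus U(Y)$, excision gives the first claim. The second follows by applying the same formula to $Y_N\to W_N$.
\end{proof}

\subsection{Lefschetz properties}
We realize $R_e$ as the anti-invariant part of the cohomology of a torus quotient, in the spirit of Ellingsrud and Str\o mme \cite{ES}. We use the following theorem of McMullen \cite{McMullen} and Timorin \cite{Timorin}. Let $X$ be a complex projective simplicial toric variety of dimension $n$, and let $2i\leq n$. Then multiplication by any product of $n-2i$ ample classes is an isomorphism $H^{2i}(X,\qq)\to H^{2n-2i}(X,\qq)$. Moreover, if $L$ is ample and $0\neq x\in H^{2i}(X,\qq)$ satisfies $L^{n-2i+1}x=0$, then $(-1)^i\int_XL^{n-2i}x^2>0$.

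\begin{prop}\label{lefschetz}
Let $e=\prod_{i=1}^m(a_1+s_iz)$, where $m\geq 2$ and the $s_i$ are positive rational numbers. Call a form $a_1+sz\in S$ positive if $|s|<\min s_i$.
\begin{enumerate}
\item The elements $e^-,e^+$ form a regular sequence in $R$. Hence $R_e$ is Gorenstein with Poincar\'e polynomial $g_m(t)$ and socle in degree $2m-4$.
\item If $\omega\in R$ is a product of $b$ positive forms, then $\omega:R_e^i\to R_e^{i+b}$ has maximal rank for all $i$.
\item The ring $R_e$ satisfies the Hodge--Riemann relations with respect to $a_1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\nu$ be a common denominator of the $s_i$. Let $(\cc^*)^2$ act on $\cc^m\times\cc^m$ with characters $\nu(a_1+s_iz)$ on the first factor and $\nu(a_1-s_iz)$ on the second. For the linearization given by any positive form, the stable and semistable loci both equal $(\cc^m\smallsetminus 0)^2$. All the characters lie in an open half-plane. The quotient $X$ is thus a projective simplicial toric variety of dimension $2m-2$ on which the positive forms are ample. Since $e$ and $\bar e$ are coprime, the Gysin sequences of the two factors give
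\[
H^{2*}(X,\qq)=S/(e,\bar e)=S/(e^+,ze^-).
\]
The part of this ring that is odd under $z\mapsto-z$ is $zR/z(e^+,e^-)$, and multiplication by $z$ identifies $R_e$ with it. So $R_e$ has finite dimension, which gives (1).

Multiplying $\omega$ by a suitable power of $a_1$, we see from the theorem above that multiplication by $\omega$ on $H^{2j}(X)$ is injective if $2j+b\leq 2m-2$, and surjective onto $H^{2j+2b}(X)$ otherwise. It preserves the even and odd parts, so (2) follows.

For (3), define $\deg:R_e^{2m-4}\to\qq$ by $\deg x=-\int_Xz\cdot zx$. Suppose that $i\leq m-2$ and that $0\neq x\in R^i_e$ is killed by $a_1^{2m-3-2i}$. Then $zx$ is a nonzero primitive class in $H^{2i+2}(X)$, so
\[
(-1)^i\deg(a_1^{2m-4-2i}x^2)=(-1)^{i+1}\int_Xa_1^{2m-4-2i}(zx)^2>0.
\]
The case $x=1$ shows that $\deg a_1^{2m-4}>0$.
\end{proof}

\subsection{The relations coming from the discriminant}
By Propositions \ref{boundary}, \ref{samemotive} and \ref{relations}, $A^*(\W_N)$ is the cokernel of the map of graded $R$-modules
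\begin{equation}\label{gysin}
\Gamma:\bigoplus_{Y\neq W}R_{e_Y}(-c_Y)\longrightarrow R/I_N,\qquad (x_Y)\mapsto\sum f_Yx_Y.
\end{equation}
Here the sum runs over admissible spaces, and $(-c_Y)$ raises degrees by $c_Y$. By \eqref{slopes} and Proposition \ref{lefschetz}, the source has Poincar\'e polynomial $t^{8N+1}+\delta(t)$, and the target has Poincar\'e polynomial $g_{10}(t)$.

\begin{lem}\label{rank}
The image of $\Gamma$ has Poincar\'e polynomial $\varepsilon(t)$.
\end{lem}
\begin{proof}
The summand for $\Ys$ is in degree $8N+1>16$, so it maps to zero. We may thus assume that $p=2,3$ and consider only $Y=\Yc$. Put $e=e_4e_6$ and $e'=e_Y$. Then $e=e'e''$, where $e''=e_1e_3$ if $p=2$ and $e''=e_2e_4$ if $p=3$. We have
\[
f_w=e_w\bar e_w\prod_{j=w}^{wN-w}\bigl(wa_1+(wN-2j)z\bigr),
\]
and each factor in the last product is a multiple of some $a_1+sz$ with $|s|\leq N-2$. By \eqref{slopes}, these forms are positive for $e'$. So, up to a constant, $f_Y=e''\bar e''\omega$, where $\omega\in R$ is a product of $b$ positive forms, with $b=4N-6$ if $p=2$ and $b=6N-10$ if $p=3$.

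We claim that multiplication by $e''\bar e''$ is an injective map $S/(e',\bar e')\to S/(e,\bar e)$. Suppose that $xe''\bar e''=ue+v\bar e$. As $e$ and $\bar e$ are coprime, $e''$ divides $v$ and $\bar e''$ divides $u$. Cancelling $e''\bar e''$ gives $x\in(e',\bar e')$, as claimed. On odd parts, this says that $e''\bar e'':R_{e'}\to R_e$ is injective.

Consequently, $f_Y$ has the same rank on $R^i_{e'}$ as $\omega:R^i_{e'}\to R^{i+b}_{e'}$. By Proposition \ref{lefschetz}(2), this rank is $\min(\dim R^i_{e'},\dim R^{i+b}_{e'})$. Starting from $i=0$, the dimensions of the spaces $R^i_{e'}$ are
\[
1,1,2,2,3,2,2,1,1\quad(p=2),\qquad 1,1,2,1,1\quad(p=3).
\]
A nonzero rank occurs only if $4N-6\leq 8$ or $6N-10\leq 4$, respectively, that is, only in the exceptional cases. For $(p,N)=(2,2)$, we have $b=2$ and $c_Y=10$, and the ranks are $1,1,2,2,2,1,1$. For $(2,3)$ we have $b=6$, and for $(3,2)$ we have $b=2$. In both of these cases $c_Y=14$, and the ranks are $1,1,1$.
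\end{proof}

\begin{proof}[Proof of Theorem \ref{chow}]
Since $A^*(\W_N)=\coker\Gamma$ and the summand for $\Ys$ maps to zero, parts (1) and (2) follow from Lemma \ref{rank}. If $(p,N)$ is not exceptional, part (3) is Proposition \ref{lefschetz} for $e_4e_6$. In the exceptional cases, the Poincar\'e polynomial begins with $1+t$ and ends with $2t^{11}+t^{12}$ or $2t^{13}+t^{14}$. It is not palindromic, so the ring is not Gorenstein.
\end{proof}

\section{Computing the motive}
\subsection{Tate motives and compact supports}
For a graded $\qq$-vector space $V$ with finite-dimensional pieces, set
\[
\Ta(V)=\bigoplus_n(V^n)^\vee\otimes\qq\tw{n}\in\DM(\Spec k).
\]
The group $\Hom(\qq\tw{i},\qq\tw{j})$ is $\qq$ if $i=j$ and zero otherwise. So $\Ta$ is a fully faithful contravariant functor, and $V^n=\Hom(\Ta(V),\qq\tw{n})$. The standard computation of the motives of $B\SL_2$ and $B\Gm$ says that $M(BG)=\Ta(R)$. Since every linear map $\phi:V\to V'$ is the sum of an isomorphism and a zero map,
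\begin{equation}\label{fiber}
\operatorname{fib}\bigl(\Ta(\phi):\Ta(V')\to\Ta(V)\bigr)\cong\Ta(\coker\phi)\oplus\Ta(\ker\phi)[-1].
\end{equation}

For a separated $G$-scheme $X$ of finite type with structure map $\rho:[X/G]\to BG$, let $C(X)=\rho_!\qq\in\DM(BG)$. We use the following parts of the formalism of \cite{CD,Khan,RS}.
\begin{enumerate}
\item The objects $C(X)$ satisfy localization, the K\"unneth formula and the projective bundle formula. They are unchanged by finite universal homeomorphisms. If $X'\to X$ is a bundle of affine spaces of dimension $r$, then canonically $C(X')=C(X)\tw{-r}$.
\item If $X$ is smooth of dimension $d$, then $M([X/G])=\beta_\sharp C(X)\tw{d}$, where $\beta:BG\to\Spec k$. For a proper map $X'\to X$ of smooth $G$-schemes, the pullback $C(X)\to C(X')$ induces the push forward on equivariant Chow groups.
\item A motive is zero if its pullback to every geometric point is zero.
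\end{enumerate}

\subsection{The motive of the space of minimal equations}
We resolve the nonminimal locus by sign-twisted configuration spaces. This idea is due to Vassiliev \cite{Vassiliev}, and an $\ell$-adic version of it is used in \cite{BPSc}.

\begin{prop}\label{pure}
For every admissible $Y$, we have $M([U(Y)/G])\cong\Ta(R_{e_Y})$.
\end{prop}
\begin{proof}
Write $U=U(Y)$, $m=m_Y$, $e=e_Y$ and $d=\dim Y_N$. Let $j:U\to Y_N$ be the inclusion, and let $\pi:Z_1\to Y_N$ be the projection, which is proper. In $\DM([Y_N/G])$, put $\G=\pi_*\qq$ and $\F=\operatorname{fib}(\qq\to\G)$.

\emph{Step 1: we have $j_!\qq\cong\Sym^N\F$.} On $U$, both $\F$ and $\Sym^N\F$ restrict to $\qq$. By localization, it suffices to show that $\Sym^N\F$ vanishes at every point $\xi\notin U$. By Proposition \ref{strata}(2), the reduced fiber $\pi^{-1}(\xi)$ is either a set of $n$ points with $1\leq n\leq N$, or all of $\p^1$. Accordingly, $\F_\xi$ is $\qq^{n-1}[-1]$ or $\qq(-1)[-3]$. The shifts are odd, so up to shift and twist $\Sym^N\F_\xi$ is $\bigwedge^N\qq^{n-1}$ or $\bigwedge^N\qq$. Both vanish, because $n\leq N$ and $N\geq 2$.

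\emph{Step 2: a filtration with three terms.} The triangle $\G[-1]\to\F\to\qq$ induces an $\mathfrak{S}_N$-equivariant filtration of $\F^{\otimes N}$. Taking invariants gives a decreasing filtration of $\Sym^N\F$ with graded pieces $(\bigwedge^n\G)[-n]$ for $0\leq n\leq N$. We apply $\rho_!$, where $\rho:[Y_N/G]\to BG$.

By the K\"unneth formula, $\rho_!\bigwedge^n\G$ is the sign-isotypic part $C(Z^{(n)})^{\sgn}$, where $Z^{(n)}\subset(\p^1)^n\times Y_N$ is the $n$-fold fiber power of $Z_1$ over $Y_N$. Stratify $Z^{(n)}$ according to which of the $n$ points coincide. The open stratum is $Z_n$. Every other stratum is fixed pointwise by a transposition, so it contributes nothing to the sign-isotypic part. The same reasoning applies to $\Conf_n\subset(\p^1)^n$. By Proposition \ref{strata}(1), we obtain
\begin{align*}
\textstyle(\rho_!\bigwedge^n\G)\tw{d}&\cong C(\widetilde Z_n)^{\sgn}\tw{d}\cong C(\Conf_n)^{\sgn}\tw{nm}\\
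&\cong C((\p^1)^n)^{\sgn}\tw{nm}\cong\textstyle\bigl(\bigwedge^n(\qq\oplus\qq\tw{-1})\bigr)\tw{nm}
\end{align*}
for $1\leq n\leq N$. This is zero for $n\geq 3$. Hence $C(U)\tw{d}$ has a filtration in $\DM(BG)$ with graded pieces
\[
\qq,\qquad(\qq\tw{m-1}\oplus\qq\tw{m})[-1],\qquad\qq\tw{2m-1}[-2].
\]
The connecting maps are matrices with entries in $A^*(BG)=R$. They define a complex of graded free $R$-modules
\[
P_2=R(1-2m)\xrightarrow{\ \partial_2\ }P_1=R(1-m)\oplus R(-m)\xrightarrow{\ \partial_1\ }P_0=R.
\]

\emph{Step 3: the complex is a resolution of $R_e$.} The filtration gives a spectral sequence of $R$-modules in which $P_n\otimes A^*(\Spec k,i)$ contributes to $A^*_G(U,n+i)$. It lies in the first quadrant, and its row $i=0$ is $P_\bullet$. Therefore
\[
\coker\partial_1=A^*_G(U)=R_e,
\]
and $\ker\partial_1/\im\partial_2$ is a quotient of $A^*_G(U,1)$.

Since $R_e$ has finite dimension, the two entries of $\partial_1$ form a regular sequence. So $\ker\partial_1$ is free of rank one, generated in degree $2m-1$. It follows that $\partial_2$ is either zero or an isomorphism onto $\ker\partial_1$. Now $R$ acts on $A^*_G(U,1)$ through $A^*_G(U)=R_e$, so $A^*_G(U,1)$ has no nonzero free quotient. Hence $\partial_2$ is an isomorphism onto $\ker\partial_1$.

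\emph{Step 4: conclusion.} Apply $\beta_\sharp$ to the filtration of Step 2. We get a triangle
\[
M([U/G])\to\operatorname{fib}(\Ta(\partial_1))\to\Ta(P_2)[-1].
\]
By \eqref{fiber}, the middle term is $\Ta(R_e)\oplus\Ta(\ker\partial_1)[-1]$. On the second summand, the map to $\Ta(P_2)[-1]$ is induced by $\partial_2$, so it is an isomorphism. Thus $M([U/G])\cong\Ta(R_e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Poincar\'e polynomial of $K^*=\ker\Gamma$ is given by Lemma \ref{rank}. By Propositions \ref{boundary} and \ref{samemotive}, the localization triangle for $T_N\subset U(W)$ reads
\[
M(\W_N)\to M([U(W)/G])\to\bigoplus_{Y\neq W}M([U(Y)/G])\tw{c_Y}.
\]
By Proposition \ref{pure}, the last two terms are in the image of $\Ta$. The map between them is therefore determined by its effect on Chow groups, and it equals $\Ta(\Gamma)$ by Proposition \ref{relations}. Now \eqref{fiber} gives
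\[
M(\W_N)\cong\Ta(A^*)\oplus\Ta(K^*)[-1],
\]
which is part (1). The boundary map $A^*(\W_N,1)\to K^*$ is surjective and $R$-linear, so $K^*$ is an $A^*$-module.

All of this is defined over the prime field. Taking the $\ell$-adic or Hodge realization gives the groups in part (2). The isomorphism in odd degree is the boundary map of the Gysin sequence, so it is $A^*$-linear. The product of classes of degrees $2i-1$ and $2j-1$ has weight $2i+2j$. It lies in $H^{2i+2j-2}$, which is pure of weight $2i+2j-2$, so it is zero.

By part (1), $A^*(\W_N,*)$ is the free $A^*(\Spec k,*)$-module on $A^*\oplus K^*$, where we may take $K^*\subset A^*(\W_N,1)$ to be defined over the prime field. It suffices to compute products over that field. If $p>0$, then $A^*(\Spec\mathbb{F}_p,j)=0$ for $j>0$, because the higher $K$-groups of $\mathbb{F}_p$ are finite. Over $\mathbb{F}_p$ we thus have $A^*(\W_N,1)=K^*$ and $A^*(\W_N,2)=0$, as required. If $p=0$, then $K^*$ is spanned by one class $\eta\in A^{8N+1}(\W_N,1)$, and $\eta^2=0$ by graded commutativity. For $i\geq 1$, the product $A^i\cdot\eta$ lies in $A^{8N+1+i}(\W_N,1)=A^{8N+i}\otimes k^\times=0$. This proves part (3).
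\end{proof}

\begin{proof}[Proof of Corollary \ref{tame}]
For $p\neq 2,3$, we have $\delta=\varepsilon=0$. The Grassmannian $\Gr(2,10)$ is cellular with Poincar\'e polynomial $g_{10}$, so its motive is isomorphic to $\Ta(A^*)$. The claims now follow from Theorem \ref{main}.
\end{proof}

\begin{rem}
The dependence on $p$ is caused entirely by $U(\Yc)$, which parametrizes quasi-elliptic surfaces. If these surfaces are added to the moduli problem, only $U(\Ys)$ is removed from $U(W)$, and the same proof gives the motive of Corollary \ref{tame} in every characteristic.
\end{rem}

\section{Complete Subvarieties}
In this section, $k$ is algebraically closed and $p\neq 2,3$. We use short equations $y^2=x^3+Ax+B$ with $(A,B)\in V_{4N}\oplus V_{6N}$, where $V_n=H^0(\p^1,\O(n))$. We need the following results of Miranda \cite{Miranda}, recalled in \cite[Section 2]{CK}. A pair fails to be semistable exactly when $v_q(A)>2N$ and $v_q(B)>3N$ for some $q\in\p^1$. The semistable locus has a projective good quotient $\overline E_N$ by $G$. The minimal pairs with $4A^3+27B^2\neq 0$ are stable, and $E_N\subset\overline E_N$ is their orbit space.

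We will construct a large closed invariant set in which every nonminimal pair fails to be semistable. Fix $m\in\{4,6\}$ and put $n=mN$. Let $\Lambda_m$ be the irreducible variety of $n$-tuples $\lambda=(\lambda_1,\dots,\lambda_n)$ of linear forms on $k^m$, any $m$ of which are independent. For $\lambda\in\Lambda_m$, let $C_\lambda\subset(\p^1)^n$ be the set of configurations $([x_i:y_i])_i$ for which the linear system
\begin{equation}\label{system}
\lambda_i(x_iu+y_iv)=0,\qquad i=1,\dots,n,
\end{equation}
has a nonzero solution $(u,v)\in k^m\times k^m$. This set is closed and $\SL_2$-invariant. Let $\Sigma_\lambda\subset V_n$ be the closed invariant cone consisting of $0$ and the forms whose roots, in some order, give a point of $C_\lambda$.

\begin{lem}\label{gap}\leavevmode
\begin{enumerate}
\item If $F\in\Sigma_\lambda$ and $v_q(F)\geq m$, then $v_q(F)\geq n-m+1$.
\item Every nonzero $F\in\Sigma_\lambda$ lies on a component of $\Sigma_\lambda$ of dimension at least $2m$.
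\item Let $\mathbf{q}\in(\p^1)^n$ be a configuration in which no point occurs more than $n-m$ times. Then $\{\lambda:\mathbf{q}\in C_\lambda\}$ has codimension at least $n-2m+1$ in $\Lambda_m$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), we may assume that $F\neq 0$ and $q=[1:0]$. Let $(u,v)$ be a nonzero solution of \eqref{system} for the roots of $F$. Then $\lambda_i(u)=0$ for $m$ indices, so $u=0$ and $v\neq 0$. Thus $\lambda_i(v)\neq 0$ for at least $n-m+1$ indices, and $y_i=0$ for each of them.

For (2), note that $C_\lambda$ is the locus where a map from a vector bundle of rank $2m$ to one of rank $n\geq 2m$ is not injective. Its components therefore have codimension at most $n-2m+1$, and so have dimension at least $2m-1$. Since $(\p^1)^n\to\p(V_n)$ is finite, the claim follows.

For (3), let $\lambda\in\Lambda_m$ and let $(u,v)$ be a nonzero solution of \eqref{system} for $\mathbf{q}$. If $u$ and $v$ were dependent, at least $m$ of the vectors $x_iu+y_iv$ would be nonzero multiples of a single vector. Then $m$ of the $\lambda_i$ would vanish on that vector, which is impossible. So $u$ and $v$ are independent. For a fixed independent pair, \eqref{system} imposes $n$ independent linear conditions on $\lambda$. Up to scale, the pair depends on $2m-1$ parameters.
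\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Call $(\lambda,\lambda')\in\Lambda_4\times\Lambda_6$ \emph{bad} if there is a squarefree $F\in V_{2N}$ with $F^2\in\Sigma_\lambda$ and $F^3\in\Sigma_{\lambda'}$. By $\SL_2$-invariance, we may fix three of the roots of $F$, which leaves $2N-3$ parameters. The roots of $F^2$ and $F^3$ can be ordered in finitely many ways. By Lemma \ref{gap}(3), the bad pairs have codimension at least
\[
(4N-7)+(6N-11)-(2N-3)=8N-15>0.
\]
So there is a dense open set $\Lambda^\circ\subset\Lambda_4\times\Lambda_6$ containing no bad pair.

Let $(\lambda,\lambda')\in\Lambda^\circ$, and let $(A,B)$ be a semistable point of $\Sigma=\Sigma_\lambda\times\Sigma_{\lambda'}$. If $v_q(A)\geq 4$ and $v_q(B)\geq 6$ for some $q$, then Lemma \ref{gap}(1) and $N\geq 2$ give
\[
v_q(A)\geq 4N-3>2N,\qquad v_q(B)\geq 6N-5>3N,
\]
contrary to semistability. Thus $(A,B)$ is minimal. If $4A^3+27B^2=0$, then $(A,B)=(-3F^2,2F^3)$, and $F$ is squarefree by minimality. This is excluded because $(\lambda,\lambda')$ is not bad. Hence the image of $\Sigma^{\mathrm{ss}}$ in $\overline E_N$ is contained in $E_N$. This image is closed in $\overline E_N$, because $\Sigma$ is closed and $G$-invariant, so it is complete.

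We next check that a general pair $(A,B)$ lies on such a set $\Sigma$. Consider the triples $(\lambda,u,v)\in\Lambda_m\times k^m\times k^m$ with $(\lambda_i(u),\lambda_i(v))\neq(0,0)$ for all $i$. They form an irreducible variety that dominates $\Lambda_m$. It also dominates $(\p^1)^n$ through the map
\[
(\lambda,u,v)\mapsto([\lambda_i(v):-\lambda_i(u)])_i\in C_\lambda.
\]
Take the product of these varieties for $m=4$ and $m=6$, and restrict to the dense open preimage of $\Lambda^\circ$. We find that a general $(A,B)$ lies on $\Sigma_\lambda\times\Sigma_{\lambda'}$ for some $(\lambda,\lambda')\in\Lambda^\circ$.

By Lemma \ref{gap}(2), this pair lies on a component of $\Sigma$ of dimension at least $8+12=20$. The component is invariant, since $G$ is connected. The fibers of the quotient map over $E_N$ are orbits of dimension $4$. We therefore obtain a complete subvariety of $E_N$ of dimension at least $16$ through the given point. Its dimension is exactly $16$, because the $17$th power of an ample class on $E_N$ vanishes by Theorem \ref{chow}.
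\end{proof}

\end{document}
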